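\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Kh}{K^h}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Frac}{Frac}
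\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Char}{char}

\title{Evaluating Brauer classes by iterated residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F22; Secondary 11S15, 14G20, 19F05}

\begin{document}

\begin{abstract}
Bright and Newton used Kato's refined Swan conductor to determine how precisely a $p$-adic point must be known in order to evaluate a given Brauer class at it. We give a short proof of their theorem. Reciprocity expresses the value of a class at a point as an iterated residue of a symbol. This value, its first difference and its mixed second difference compute, respectively, the tame residue and the two components of the refined Swan conductor. The proof needs neither blowups nor a specialisation theorem for Swan conductors.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $k$ of $\Q_p$, and write $\O_k$, $\pi$ and $\F$ for its valuation ring, a uniformiser and its residue field. Let $\X$ be a smooth $\O_k$-scheme, not necessarily proper, whose generic fibre $X$ and special fibre $Y$ are geometrically irreducible varieties of dimension $d$. For every finite extension $k'/k$, a class $\A\in\Br X$ defines a function $|\A|\colon\X(\O_{k'})\to\Br k'$. One can measure the wildness of $\A$ by the size of the discs on which these functions are constant, or by its ramification along $Y$. Bright and Newton~\cite{BN} showed how the two measurements are related, and in this note we give a short proof of their result.

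For $P\in\X(\O_{k'})$ and $r\ge1$, the disc $B(P,r)$ consists of the points of $\X(\O_{k'})$ congruent to $P$ modulo the $r$th power of the maximal ideal of $\O_{k'}$. The \emph{evaluation filtration} is defined by the following conditions, each imposed for all finite extensions $k'/k$:
\begin{itemize}
\item $\A\in\Ev_{-2}\Br X$ if $|\A|$ vanishes on $\X(\O_{k'})$;
\item $\A\in\Ev_{-1}\Br X$ if $|\A|$ is constant on $\X(\O_{k'})$;
\item $\A\in\Ev_n\Br X$, for $n\ge0$, if $|\A|$ is constant on every disc $B(P,e(n+1))$ in $\X(\O_{k'})$, where $e$ is the ramification index of $k'/k$.
\end{itemize}
Let $F$ be the function field of $Y$, and $\Kh$ the fraction field of the Henselisation of $\O_{\X,Y}$. Kato's ramification theory for $\Kh$, recalled in Section~\ref{sec:Kato}, provides an increasing filtration $\{\fil_n\Br X\}_{n\ge0}$ and a residue map $\partial\colon\fil_0\Br X\to\H^1(F,\Q/\Z)$. For $n\ge1$ it attaches to $\A\in\fil_n\Br X$ a refined Swan conductor $\rsw_n(\A)=[\alpha,\beta]_{\pi,n}$, with $\alpha\in\Omega^2_F$ and $\beta\in\Omega^1_F$.

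\begin{bigtheorem}[Bright--Newton {\cite[Theorem~A]{BN}}]\label{thm:main}
For $\X$ as above, the following hold.
\begin{enumerate}
\item\label{it:-2} $\Ev_{-2}\Br X=\{\A\in\fil_0\Br X\mid\partial\A=0\}$.
\item\label{it:-1} $\Ev_{-1}\Br X=\{\A\in\fil_0\Br X\mid\partial\A\in\H^1(\F,\Q/\Z)\}$.
\item\label{it:0} $\Ev_0\Br X=\fil_0\Br X$.
\item\label{it:n} $\Ev_n\Br X=\{\A\in\fil_{n+1}\Br X\mid\rsw_{n+1}(\A)\in[\Omega^2_F,0]_{\pi,n+1}\}$ for all $n\ge1$.
\end{enumerate}
\end{bigtheorem}

\begin{remark}
\begin{enumerate}
\item In~\cite{BN} the map $\partial$ is shown to land in the subgroup $\H^1(Y,\Q/\Z)$ of $\H^1(F,\Q/\Z)$. The conditions in Theorem~\ref{thm:main} mean the same in either group, and we shall not need this fact.
\item The original proof~\cite[\S\S3--9]{BN} lowers the Swan conductor by successive blowups. It follows $\alpha$ and $\beta$ through them using Kato's theorems on integrality and blowing up, together with calculations on projective space. The tame case rests on the Bloch--Kato theory of $p$-adic vanishing cycles, and conductor $2$ in residue characteristic $2$ requires its own argument.
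\item The closest method to ours is that of Krishna and Majumder~\cite{KM}, who prove the analogous theorem in equal characteristic, also for models that are not smooth. They compare values at two points of a relative curve by means of Kato's complex, join nearby points by chains of curves, and treat $\Ev_{-2}$ by the density of Frobenius elements. All three devices reappear here. Their reduction to curves requires a specialisation theorem for Swan conductors, based on de Rham--Witt theory and hyperplane section arguments. We need no such reduction.
\item For proper curves, a result of the same kind is due to Yamazaki~\cite{Y}; for classes of order prime to $p$, see~\cite{CTS,bad}. Ooe~\cite{Ooe} has recently studied the filtration in~(\ref{it:n}) in all cohomological degrees. For $p>2$ he detects classes with $\beta=0$ by passing to suitable extensions with larger, imperfect residue fields.
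\end{enumerate}
\end{remark}

We deduce Theorem~\ref{thm:main} from an analogue of Cauchy's integral formula. Let $P\in\X(\O_k)$ have reduction $P_0$. By \emph{coordinates at $P$} we mean $d$ generators $t_1,\dots,t_d$ of the ideal of $P$ in $\O_{\X,P_0}$. Put $\H^q(-)=\H^q(-,\Q/\Z(q-1))$. Kato's residue along $Y$, followed by residues on $Y$ along $t_d,\dots,t_1$ in turn, gives homomorphisms
\[
\H^{d+2}(\Kh)\xrightarrow{\ \partial\ }\H^{d+1}(F)\xrightarrow{\ \Res\ }\H^1(\F)=\Q/\Z.
\]

\begin{bigtheorem}\label{thm:cauchy}
Let $t_1,\dots,t_d$ be coordinates at $P\in\X(\O_k)$. For all $\A\in\Br X$ and $Q\in B(P,1)$,
\[
\inv\A(Q)=(-1)^d\Res\partial\{\A,\,t_1-t_1(Q),\dots,t_d-t_d(Q)\}.
\]
\end{bigtheorem}

The right-hand side involves only the image of $\A$ in $\Br\Kh$, where Kato's invariants are defined. Moving $Q$ by $\pi^n$ in one coordinate changes it by the residue of a symbol containing $\{\A,1-\pi^n/t_1\}$. Such symbols are what define $\rsw_n(\A)$, and we read off $\beta$. To see $\alpha$ we take a mixed second difference, with steps $\pi$ and $\pi^{n-1}$. The Steinberg relation converts it into a symbol of the same kind.

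\begin{remark}
\begin{enumerate}
\item The iterated residue is the one from the higher local class field theory of Kato and Parshin, and Theorem~\ref{thm:cauchy} is a formal consequence of Kato's reciprocity law. Class field theory has been used to restrict ramified characters to subschemes by Brylinski and by Kato, Leal and Saito; see~\cite[Lemma~4.3.5]{KLS}. Our contribution is to use all $d$ coordinates at once, so that no conductor has to be specialised, and to detect $\alpha$ by a second difference.
\item Beyond the basic results of Kato that set up $\fil_n$, $\partial$ and $\rsw_n$, we quote two theorems: reciprocity for a two-dimensional local ring, which is also an ingredient of~\cite[\S4]{BN}, and the Chebotarev density theorem. No result of~\cite{BN} or~\cite{KM} is used.
\end{enumerate}
\end{remark}

\subsection*{Outline of the paper}
Section~\ref{sec:Kato} states what we need from Kato's work. Theorem~\ref{thm:cauchy} is proved in Section~\ref{sec:cauchy}, and applied to tame and wild classes in Sections~\ref{sec:tame} and~\ref{sec:wild}. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and explain how to recover~\cite[Theorem~B]{BN} as well.

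\subsection*{Notation}
For a field $E$, the groups $\H^q(E)$ are those of~\cite[\S1]{K}; their $p$-parts in characteristic $p$ are defined using logarithmic de Rham--Witt sheaves. Thus $\H^1(E)=\H^1(E,\Q/\Z)$ and $\H^2(E)=\Br E$. The product $\H^q(E)\otimes K^M_r(E)\to\H^{q+r}(E)$ is written $\{\xi,a_1,\dots,a_r\}$.

If $\Char E=p$, there are additive maps $\delta\colon\Omega^{q-1}_E\to\H^q(E)$ such that $\delta(a)$, for $a\in E$, is the Artin--Schreier character of $a$ with values in $\frac1p\Z/\Z$, and
\[
\{\delta(\omega),b\}=\delta(\omega\wedge\dlog b).
\]
If $E$ is finite, we identify $\H^1(E)$ with $\Q/\Z$ by evaluating at Frobenius. Then $\delta(a)=\frac1p\Tr a$, where $\Tr$ is the trace to $\F_p$. A bar denotes reduction, but we keep the name $t_i$ for the images of a coordinate.

\section{Kato's refined Swan conductor}\label{sec:Kato}

\subsection{The residue map $\partial$}
Let $L$ be a Henselian discrete valuation field with valuation $v$, uniformiser $\varpi$ and residue field $E$. Kato~\cite[\S1.4]{K} defines a lifting $\iota\colon\H^q(E)\to\H^q(L)$. For $q=1$, and on classes of order invertible in $E$, it is the composite $\H^q(E)\cong\H^q(\O_L)\to\H^q(L)$. It is determined in general by the rule
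\[
\iota\{\eta,\bar u\}=\{\iota\eta,u\}\qquad(u\in\O_L^\times).
\]
It therefore commutes with all extensions of Henselian discrete valuation fields.

Call $\xi\in\H^q(L)$ \emph{tame} if $\xi=\iota\eta_0+\{\iota\eta_1,\varpi\}$ for some $\eta_0\in\H^q(E)$ and $\eta_1\in\H^{q-1}(E)$. Such an expression is unique, and the \emph{residue} of $\xi$ is $\partial\xi=\eta_1$. Every element of $\H^q(L)$ is tame if $\Char E=0$, or if $\Char E=p$ and $[E:E^p]\le p^{q-2}$; see~\cite[Corollary~2.5, Proposition~6.1]{K}. Directly from the definition, the symbols below are tame and satisfy
\begin{align}
\partial\{\iota\eta,w\}&=v(w)\,\eta&&(w\in L^\times),\label{eq:R1}\\
\partial\{\xi,u\}&=-\{\partial\xi,\bar u\}&&(\xi\text{ tame},\ u\in\O_L^\times).\label{eq:R2}
\end{align}
For $L=k$ the residue $\Br k\to\H^1(\F)=\Q/\Z$ is the invariant map. For an arbitrary discrete valuation, residues are defined by passing to the Henselisation. We write $\partial_x$ for the residue at a principal prime $(x)$.

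\subsection{Reciprocity}
Kato proved that residue maps form a complex on an excellent scheme. We use only the following case.

\begin{theorem}[Kato {\cite[Proposition~1.7]{KH}}; see also {\cite[\S7.5]{K}}]\label{thm:rec}
Let $B$ be an excellent regular local ring of dimension two with maximal ideal $(x,y)$. Suppose that its residue field $\ell$ has characteristic $p$ and $[\ell:\ell^p]=p^c$. If $\xi\in\H^{c+3}(\Frac B)$ has zero residue at all height one primes other than $(x)$ and $(y)$, then
\[
\partial_y\partial_x\xi+\partial_x\partial_y\xi=0\quad\text{in }\H^{c+1}(\ell).
\]
\end{theorem}

The outer residues here are those of the discrete valuation rings $B/(x)$ and $B/(y)$. In these degrees every class is tame, so all the residues are defined.

\subsection{The refined Swan conductor}
Let $R$ be the Henselisation of $\O_{\Kh}[T]$ along the ideal $(\pi)$. For $n\ge0$, a class $\A\in\Br\Kh$ belongs to $\fil_n$ when
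\[
\{\A,1+\pi^{n+1}T\}=0\quad\text{in }\H^3(R[1/\pi]).
\]
This filtration is increasing and exhaustive, and $\fil_0$ is the group of tame classes~\cite[\S2, Proposition~6.1]{K}. We pull it back to $\Br X$.

For $n\ge1$ and $\A\in\fil_n$, there is by~\cite[Theorem~5.1]{K} a unique pair $(\alpha,\beta)\in\Omega^2_F\oplus\Omega^1_F$ with
\begin{equation}\label{eq:rsw}
\{\A,1+\pi^nT\}=\lambda_\pi(T\alpha,T\beta),
\end{equation}
and one sets $\rsw_n(\A)=[\alpha,\beta]_{\pi,n}$. Here $\lambda_\pi$ is Kato's lifting map~\cite[\S1.9]{K}, with the sign convention of~\cite{BN}. It is additive, and for $g\in F[T]$ and $u_1,u_2\in\O_{\Kh}^\times$ it is given by
\begin{align*}
\lambda_\pi(g\dlog\bar u_1\wedge\dlog\bar u_2,\,0)&=\{\theta(g),u_1,u_2\},\\
\lambda_\pi(0,\,g\dlog\bar u_1)&=\{\theta(g),u_1,\pi\},
\end{align*}
where $\theta(g)\in\H^1(R,\frac1p\Z/\Z)$ is the unique lift of the Artin--Schreier class of $g$. By~\eqref{eq:rsw}, if $\alpha$ and $\beta$ both vanish then $\A\in\fil_{n-1}$.

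\begin{lemma}\label{lem:subst}
Let $\A$, $\alpha$, $\beta$ be as in~\eqref{eq:rsw}, and let $L/\Kh$ be an extension of Henselian discrete valuation fields. For every $z\in\O_L$,
\[
\{\A,1+\pi^nz\}=\iota\delta(\bar z\alpha)+\{\iota\delta(\bar z\beta),\pi\}\quad\text{in }\H^3(L).
\]
\end{lemma}

\begin{proof}
As $\O_L$ is Henselian, the substitution $T\mapsto z$ extends to a homomorphism $R\to\O_L$. For $a\in F$, this takes $\theta(aT)$ to the unramified character with reduction $\delta(a\bar z)$, that is, to $\iota\delta(a\bar z)$. Write $\alpha$ and $\beta$ as sums of forms $a\dlog\bar u_1\wedge\dlog\bar u_2$ and $a\dlog\bar u_1$, and apply the homomorphism to~\eqref{eq:rsw}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cauchy}}\label{sec:cauchy}

\subsection{The iterated residue}
Let $t_1,\dots,t_d$ be coordinates at $P\in\X(\O_k)$. They exist because $\O_{\X,P_0}$ and its quotient $\O_k$ are regular, and together with $\pi$ they form a regular system of parameters. The map $t=(t_1,\dots,t_d)$ is therefore \'etale at $P_0$. By Hensel's lemma it is a bijection $B(P,1)\to(\pi\O_k)^d$, under which each disc $B(Q,r)$ corresponds to $t(Q)+(\pi^r\O_k)^d$. The functions $t_i-t_i(Q)$ are coordinates at $Q$, and have the same restrictions to $Y$ as the $t_i$.

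For $0\le i\le d$, put
\[
A_i=\O_{\X,P_0}/(t_{i+1},\dots,t_d),\qquad K_i=\Frac A_i,\qquad F_i=\Frac(A_i/\pi).
\]
Thus $K_0=k$, $F_0=\F$ and $F_d=F$. The field $F_i$ is finitely generated of transcendence degree $i$ over $\F$, so $[F_i:F_i^p]=p^i$. Consequently the residue maps
\[
\partial_\pi\colon\H^{i+2}(K_i)\to\H^{i+1}(F_i),\qquad\partial_{t_i}\colon\H^{i+1}(F_i)\to\H^i(F_{i-1})\quad(i\ge1)
\]
are everywhere defined, as is $\partial$ on $\H^{d+2}(\Kh)$. Set
\[
\Res=\partial_{t_1}\circ\dots\circ\partial_{t_d}\colon\H^{d+1}(F)\to\H^1(\F)=\Q/\Z.
\]
This depends only on the restrictions of the $t_i$ to $Y$.

Suppose that $\chi\in\H^1(F)$ is unramified at $P_0$, meaning that it comes from $\H^1(\O_{Y,P_0},\Q/\Z)$. Let $\chi(P_0)\in\H^1(\F)=\Q/\Z$ be its pullback to $P_0$. Applying~\eqref{eq:R1} $d$ times gives
\begin{equation}\label{eq:Res}
\Res\{\chi,t_1,\dots,t_d\}=\chi(P_0).
\end{equation}

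\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
Replacing $t_i$ by $t_i-t_i(Q)$ does not change $\Res$, so we may assume $Q=P$. Restrict $\A$ to each $A_i[1/\pi]$ and put
\[
\xi_i=\{\A,t_1,\dots,t_i\}\in\H^{i+2}(K_i).
\]
For $i\ge1$, let $B$ be the localisation of $A_i$ at the prime $(\pi,t_i)$. It is excellent and regular of dimension two, its residue field is $F_{i-1}$, and $t_1,\dots,t_{i-1}$ are units in it.

Let $\q\ne(\pi)$ be a height one prime of $B$. Its residue field $\kappa(\q)$ has characteristic zero, and $\A$ comes from $\Br B_\q$. Over the Henselisation at $\q$ we therefore have $\{\A,t_1,\dots,t_{i-1}\}=\iota\eta_\q$, where $\eta_\q$ is the same symbol formed over $\kappa(\q)$. By~\eqref{eq:R1}, the residue of $\xi_i$ at $\q$ is $v_\q(t_i)\eta_\q$. This is $\xi_{i-1}$ for $\q=(t_i)$, and zero otherwise. Theorem~\ref{thm:rec}, with $c=i-1$, now gives
\[
\partial_{t_i}\partial_\pi\xi_i=-\partial_\pi\xi_{i-1}.
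\]
Taking $i=d,\dots,1$ in turn, we find $\Res\partial_\pi\xi_d=(-1)^d\partial_\pi\xi_0=(-1)^d\inv\A(P)$.
\end{proof}

\subsection{Differences}
Keep $\A$, $P$ and the coordinates fixed, and let $0\le r\le d$. For $g_1,\dots,g_r\in(\Kh)^\times$, define
\[
\langle g_1,\dots,g_r\rangle=(-1)^d\Res\partial\{\A,g_1,\dots,g_r,t_{r+1},\dots,t_d\}.
\]
This is a homomorphism $K^M_r(\Kh)\to\Q/\Z$. Let $\phi(a_1,\dots,a_r)$ be the invariant of $\A$ at the point of $B(P,1)$ with coordinates $(a_1,\dots,a_r,0,\dots,0)$. Theorem~\ref{thm:cauchy} says that $\phi(a_1,\dots,a_r)=\langle t_1-a_1,\dots,t_r-a_r\rangle$. Hence, for $a,b\in\pi\O_k$,
\begin{align}
\phi(a)-\phi(0)&=\langle1-a/t_1\rangle,\label{eq:D1}\\
\phi(a,b)-\phi(a,0)-\phi(0,b)+\phi(0,0)&=\langle1-a/t_1,\,1-b/t_2\rangle.\label{eq:D2}
\end{align}

For an $r$-form $\omega$ on $Y$, let $\omega_{i_1\dots i_r}$ be its coefficient at $dt_{i_1}\wedge\dots\wedge dt_{i_r}$.

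\begin{lemma}\label{lem:bracket}
Suppose that $\{\A,g_1,\dots,g_r\}$ is tame, with residue $\eta\in\H^{r+1}(F)$.
\begin{enumerate}
\item\label{it:br0} If $r=0$ and $\eta$ is unramified at $P_0$, then $\inv\A(P)=\eta(P_0)$.
\item\label{it:brr} If $\eta=\delta(\omega/(t_1\cdots t_r))$ for an $r$-form $\omega$ regular at $P_0$, then
\[
\langle g_1,\dots,g_r\rangle=\frac{(-1)^r}{p}\Tr\omega_{1\dots r}(P_0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The $t_i$ are units of $\O_{\Kh}$, so $d-r$ applications of~\eqref{eq:R2} give
\[
\langle g_1,\dots,g_r\rangle=(-1)^r\Res\{\eta,t_{r+1},\dots,t_d\}.
\]
Part~(\ref{it:br0}) follows from Theorem~\ref{thm:cauchy} and~\eqref{eq:Res}. In part~(\ref{it:brr}), wedging with $\dlog t_{r+1}\wedge\dots\wedge\dlog t_d$ kills all terms of $\omega$ but one, so that
\[
\{\eta,t_{r+1},\dots,t_d\}=\delta(\omega_{1\dots r}\dlog t_1\wedge\dots\wedge\dlog t_d)=\{\delta(\omega_{1\dots r}),t_1,\dots,t_d\}.
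\]
The Artin--Schreier character $\delta(\omega_{1\dots r})$ is unramified at $P_0$, and~\eqref{eq:Res} applies again.
\end{proof}

\section{The tame part}\label{sec:tame}

In this section and the next, $k'/k$ is a finite extension with ramification index $e$ and residue field $\F'$, and $P\in\X(\O_{k'})$ has reduction $P_0\in Y(\F')$. We apply Section~\ref{sec:cauchy} to the base change of $\X$ to $\O_{k'}$; in particular, traces are taken from $\F'$. Let $L$ be the field that then takes the place of $\Kh$. It is an extension of $\Kh$ with residue field $F\F'$. We keep $\pi$ for the uniformiser of $k$, so that $v(\pi)=e$ in $L$.

\begin{proposition}\label{prop:tame}
Let $\A\in\fil_0\Br X$ and $\chi=\partial\A$. If $\chi$ is unramified at $P_0$, then $\inv\A(P)=e\,\chi(P_0)$.
\end{proposition}

\begin{proof}
Over $\Kh$, and hence over $L$, we have $\A=\iota\eta_0+\{\iota\chi,\pi\}$. By~\eqref{eq:R1}, $\A$ is tame over $L$ with residue $e\chi$. Apply Lemma~\ref{lem:bracket}(\ref{it:br0}).
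\end{proof}

\section{The wild part}\label{sec:wild}

Let $n\ge1$ and $\A\in\fil_n\Br X$, with $\rsw_n(\A)=[\alpha,\beta]_{\pi,n}$. Choose coordinates $t_1,\dots,t_d$ at $P$.

\begin{proposition}\label{prop:beta}
Suppose that $\beta$ is regular at $P_0$. Let $Q\in B(P,en)$, and write $t_i(Q)=c_i\pi^n$ with $c_i\in\O_{k'}$. Then
\[
\inv\A(Q)-\inv\A(P)=\frac ep\Tr\sum_{i=1}^d\bar c_i\,\beta_i(P_0).
\]
\end{proposition}

\begin{proof}
We can move from $P$ to $Q$ one coordinate at a time, and recentring the coordinates does not change the $\beta_i$. After renumbering, it is thus enough to treat $t(Q)=(c\pi^n,0,\dots,0)$. By~\eqref{eq:D1}, the left-hand side is then $\langle1-c\pi^n/t_1\rangle$. Lemma~\ref{lem:subst} with $z=-c/t_1$, together with~\eqref{eq:R1}, shows that $\{\A,1-c\pi^n/t_1\}$ is tame with residue $\delta(-e\bar c\beta/t_1)$. Now use Lemma~\ref{lem:bracket}(\ref{it:brr}) with $r=1$.
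\end{proof}

To detect $\alpha$ we use a standard identity in $K^M_2(L)$; compare~\cite[Lemma~4.1]{BK} and~\cite[Lemma~1.4]{Ooe}. For non-zero $x,y$ in the maximal ideal of $\O_L$,
\begin{equation}\label{eq:steinberg}
\{1-x,1-y\}=\Bigl\{1-xy,\ -x\,\frac{1-y}{1-x}\Bigr\}.
\end{equation}
Indeed, put $u=1-xy$. The elements $(1-x)/u$ and $x(1-y)/u$ have sum $1$, so their symbol vanishes. Expanding it, and using $\{1-x,x\}=0$ and $\{u,u\}=\{u,-1\}$, gives
\[
0=\{1-x,1-y\}+\{u,1-x\}-\{u,x(1-y)\}+\{u,-1\},
\]
which is~\eqref{eq:steinberg}.

\begin{proposition}\label{prop:alpha}
Suppose that $e=1$, that $\beta=0$, and that $\alpha$ is regular and non-zero at $P_0$. Then $n\ge2$, and $|\A|$ is non-constant on $B(Q,n-1)$ for some $Q\in B(P,1)$.
\end{proposition}

\begin{proof}
Number the coordinates so that $\alpha_{12}(P_0)\ne0$, and choose $c\in\O_{k'}^\times$ with $\Tr(\bar c\,\alpha_{12}(P_0))\ne0$. Put $x=\pi/t_1$ and $y=c\pi^{n-1}/t_2$. Since $\beta=0$, Lemma~\ref{lem:subst} gives
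\[
\{\A,1-xy\}=\iota\delta\bigl(-\bar c\alpha/(t_1t_2)\bigr).
\]
By~\eqref{eq:R1} and Lemma~\ref{lem:bracket}(\ref{it:brr}) with $r=2$, every uniformiser $w$ of $L$ satisfies
\begin{equation}\label{eq:key}
\langle1-xy,\,w\rangle=-\frac1p\Tr\bigl(\bar c\,\alpha_{12}(P_0)\bigr)\ne0.
\end{equation}
If $n=1$, we could take $w=xy$, contradicting $\{1-xy,xy\}=0$. So $n\ge2$, and $w=-x(1-y)/(1-x)$ is a uniformiser. Combining \eqref{eq:D2}, \eqref{eq:steinberg} and~\eqref{eq:key}, we get
\[
\bigl(\phi(\pi,c\pi^{n-1})-\phi(\pi,0)\bigr)-\bigl(\phi(0,c\pi^{n-1})-\phi(0,0)\bigr)=\langle1-x,1-y\rangle\ne0.
\]
One of the two differences on the left is therefore non-zero. We can take $Q$ to be either $P$ or the point with coordinates $(\pi,0,\dots,0)$.
\end{proof}

\begin{remark}
The exclusion of $n=1$ is an instance of the relation $d\beta=n\alpha$, which is also derived from the Steinberg relation in~\cite[\S2]{BN}.
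\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Hensel's lemma, each point of $Y$ over a finite extension $\F'$ of $\F$ lifts to $\X(\O_{k'})$, where $k'/k$ is unramified with residue field $\F'$. In particular, a non-zero rational differential form on $Y$ is regular and non-zero at the reduction of some point over some unramified extension.

\begin{proof}[Proof of parts~(\ref{it:0}) and~(\ref{it:n})]
For $n\ge0$, let $G_n$ be the group of $\A\in\fil_{n+1}\Br X$ with $\rsw_{n+1}(\A)\in[\Omega^2_F,0]_{\pi,n+1}$. Proposition~\ref{prop:beta}, applied at level $n+1$ with $\beta=0$, shows that $G_n\subset\Ev_n\Br X$.

Conversely, let $\A\in\Ev_n\Br X$. Take the least $m\ge n+1$ for which $\A\in\fil_m\Br X$, and write $\rsw_m(\A)=[\alpha,\beta]_{\pi,m}$. If $\beta\ne0$, then Proposition~\ref{prop:beta} and the surjectivity of the trace give a disc $B(P,m)$, over an unramified extension, on which $|\A|$ is non-constant. This is impossible because $m\ge n+1$, so $\beta=0$. If $m>n+1$, then $\alpha\ne0$ by the minimality of $m$. Proposition~\ref{prop:alpha} then gives a disc $B(Q,m-1)$, over an unramified extension, on which $|\A|$ is non-constant. This is impossible because $m-1\ge n+1$. Hence $m=n+1$ and $\A\in G_n$.

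We have shown that $\Ev_n\Br X=G_n$ for all $n\ge0$, which includes~(\ref{it:n}). Clearly $\fil_0\Br X\subset G_0$. If $\A\in G_0$, then $\rsw_1(\A)=[\alpha,0]_{\pi,1}$, and Proposition~\ref{prop:alpha} forces $\alpha=0$. So $\A\in\fil_0\Br X$, which proves~(\ref{it:0}).
\end{proof}

For the remaining parts we use the Chebotarev density theorem~\cite[Theorem~7]{Serre} in this form: if $U$ is a smooth connected variety over a finite field, then an element of $\H^1(U,\Q/\Z)$ vanishing at all closed points is zero.

\begin{proof}[Proof of parts~(\ref{it:-2}) and~(\ref{it:-1})]
By~(\ref{it:0}), all four groups concerned lie in $\fil_0\Br X$. So let $\A\in\fil_0\Br X$ and put $\chi=\partial\A$. If $\chi\in\H^1(\F)$, then $\chi$ is unramified everywhere and $\chi(P_0)$ is the same for all $P_0\in Y(\F')$. Proposition~\ref{prop:tame} shows that $\A\in\Ev_{-1}\Br X$, and that $\A\in\Ev_{-2}\Br X$ if $\chi=0$.

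For the converses, choose a dense open $U\subset Y$ on which $\chi$ is unramified, and apply Proposition~\ref{prop:tame} over unramified extensions. If $\A\in\Ev_{-2}\Br X$, then $\chi$ vanishes at every closed point of $U$, so $\chi=0$.

If $\A\in\Ev_{-1}\Br X$, then $\chi$ is constant on $U(\F')$ for each finite $\F'/\F$. Pick a finite extension $\F_1/\F$ and a point of $U(\F_1)$, and let $\chi_1\in\H^1(\F_1)$ be the pullback of $\chi$ to this point. Then $\chi-\chi_1$ vanishes at every closed point of the connected variety $U_{\F_1}$, and so is zero there. Hence $\chi$ becomes trivial over $F\bar\F$. It therefore factors through $\Gal(F\bar\F/F)=\Gal(\bar\F/\F)$, which means that $\chi\in\H^1(\F)$.
\end{proof}

\begin{remark}
The inclusions of the groups $\Ev_n\Br X$ in the right-hand sides were proved using only unramified extensions. So, as Bright and Newton also observe, these extensions suffice to define the evaluation filtration.
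\end{remark}

\begin{remark}
We also recover~\cite[Theorem~B]{BN}. That theorem begins by asserting that $\alpha$ and $\beta$ are regular at $P_0$. This is an application of Kato's integrality theorem~\cite[Theorem~7.1]{K}, which we did not need above. Its first part is then Proposition~\ref{prop:beta} with $k'=k$, the tangent vector from $P$ to $Q$ being $\sum\bar c_i\,\partial/\partial t_i$.

Its second part says that, in Proposition~\ref{prop:alpha} with $k'=k$, the function $|\A|$ takes $p$ distinct values on $B(Q,n-1)$. To see this, centre the coordinates at any point of that disc and number them in any order. Since $\beta=0$, Lemma~\ref{lem:subst} and~\eqref{eq:R2} show that $\langle g\rangle=0$ for all $g\in1+\pi^n\O_{\Kh}$. As $2(n-1)\ge n$, the map
\[
c\longmapsto\phi(c\pi^{n-1})-\phi(0)=\langle1-c\pi^{n-1}/t_1\rangle
\]
is additive on $\O_k$ and kills $\pi\O_k$, so it is a homomorphism $\F\to\frac1p\Z/\Z$. Thus the invariants of $\A$ on the disc lie in one coset of $\frac1p\Z/\Z$. They are not all equal, so one of these homomorphisms is non-zero, hence surjective, and the whole coset is attained.
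\end{remark}

\begin{thebibliography}{99}

\bibitem{BK}
S.~Bloch and K.~Kato.
\newblock $p$-adic \'etale cohomology.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 63:107--152, 1986.

\bibitem{bad}
M.~Bright.
\newblock Bad reduction of the Brauer--Manin obstruction.
\newblock {\em J. Lond. Math. Soc. (2)}, 91(3):643--666, 2015.

\bibitem{BN}
M.~Bright and R.~Newton.
\newblock Evaluating the wild Brauer group.
\newblock {\em Invent. Math.}, 234:819--891, 2023. arXiv:2009.03282.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and S.~Saito.
\newblock Z\'ero-cycles sur les vari\'et\'es $p$-adiques et groupe de Brauer.
\newblock {\em Internat. Math. Res. Notices}, (4):151--160, 1996.

\bibitem{KH}
K.~Kato.
\newblock A Hasse principle for two dimensional global fields.
\newblock {\em J. Reine Angew. Math.}, 366:142--183, 1986.

\bibitem{K}
K.~Kato.
\newblock Swan conductors for characters of degree one in the imperfect residue field case.
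\newblock In {\em Algebraic $K$-theory and algebraic number theory}, volume~83 of {\em Contemp. Math.}, pages 101--131. Amer. Math. Soc., 1989.

\bibitem{KLS}
K.~Kato, I.~Leal, and T.~Saito.
\newblock Refined Swan conductors mod $p$ of one-dimensional Galois representations.
\newblock {\em Nagoya Math. J.}, 2019. arXiv:1809.01324.

\bibitem{KM}
A.~Krishna and S.~Majumder.
\newblock Brauer group of varieties over local fields of finite characteristic.
\newblock arXiv:2601.15461, 2026. Also circulated as {\em The evaluation and Kato filtrations on the Brauer group in finite characteristic}.

\bibitem{Ooe}
R.~Ooe.
\newblock The characteristic form for Galois cohomology of henselian discrete valuation fields.
\newblock arXiv:2612.43160.

\bibitem{Serre}
J.-P. Serre.
\newblock Zeta and $L$ functions.
\newblock In {\em Arithmetical Algebraic Geometry (Purdue, 1963)}, pages 82--92. Harper \& Row, 1965.

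\bibitem{Y}
T.~Yamazaki.
\newblock On Swan conductors for Brauer groups of curves over local fields.
\newblock {\em Proc. Amer. Math. Soc.}, 127(5):1269--1274, 1999.

\end{thebibliography}

\end{document}
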